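\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tet}{\operatorname{Tet}}

\begin{document}
\title{Colored Jones polynomials with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite list of integer-valued quasi-polynomials in $n$ occurs, for large $n$, as the list of first coefficients of the $n$-colored Jones polynomial of a hyperbolic knot.
The quasi-polynomial behaviour of these coefficients predicted by Garoufalidis and Vuong therefore cannot be sharpened.
The construction also shows that it is NP-hard to decide whether the first coefficient is bounded.
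\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ has a colored Jones polynomial $J_{K,n}(q)$ for each color $n\geq 1$, corresponding to the $(n+1)$-dimensional representation of quantum $sl_2$. We read its coefficients starting from the lowest power of $q$. For an alternating knot, Dasbach and Lin \cite{DL} found that up to sign the first few coefficients are independent of $n$ when $n$ is large. This holds for any number of coefficients and for every adequate knot \cite{Ar,GL15}, and the limiting power series is the tail of the knot. Such tails are far from arbitrary. The first coefficient is $\pm1$ and the second is determined by a graph read off from the diagram \cite{DL,FKP}.

Lee and van der Veen \cite{LV18} discovered that a tail need not exist. They found Montesinos knots whose first coefficient grows linearly with $n$, and called such knots Manx. They expected many more Manx knots, although their examples all came from the pretzel knot $P(5,-3,5)$. For a general knot the first coefficient satisfies a linear recurrence with constant coefficients \cite{Ga}, and the $c$-stability conjecture of Garoufalidis and Vuong \cite{GV} predicts that each of the first coefficients is eventually a quasi-polynomial in $n$. Neither statement says which sequences occur. For the single color $n=1$, Manch\'on \cite{Ma} showed that the extreme coefficients take all nonzero integer values.

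In this note we show that all integer-valued quasi-polynomials occur, in any number of coefficients at once. Given $c_0,\dots,c_{N-1}$ we construct a hyperbolic knot $K$ and a quadratic polynomial $d$ such that
\[
J_{K,n}(q)=q^{d(n)}\big(c_0(n)+c_1(n)q+\dots+c_{N-1}(n)q^{N-1}+O(q^N)\big)
\]
for all large $n$. This is our main result, Theorem \ref{t.main}. It determines exactly which sequences of polynomial growth are first coefficients (Corollary \ref{c.first}). Because the construction is efficient, it also shows that recognizing Manx knots is NP-hard (Theorem \ref{t.hard}).

We begin with a recursive formula for the colored Jones polynomial of an arborescent knot, based on the state sums used in \cite{LV16,LV18,GLV}. We then show that placing two tangles side by side can perform two different operations on their first coefficients: convolution or addition, depending on the twisting. Stacking tangles multiplies the coefficients. These three operations suffice to build any prescribed list.

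\section{Colored Jones polynomial of a tangle}

All our tangles have two ends at the top and two at the bottom.

\begin{defn}Tangles
\begin{enumerate}
\item A tangle is an expression built from a crossing $X$ and its inverse by two operations. The product $ST$ stacks $S$ on top of $T$. The sum $S+T$ places them side by side and joins the adjacent ends. The closure $\overline T$ joins the top ends of $T$ to the bottom ends, as for a braid.
\item A tangle is horizontal, vertical or crossed according to how its arcs pair the four ends. Horizontal means that the two top ends are paired.
\item Compound tangles are defined recursively. A sum is compound if each summand is compound or is $X^t$ with $t\geq 2$. The product of a compound tangle with a compound tangle or with a power of $X$ is compound.
\end{enumerate}
\end{defn}

The twist region $X^t$ is vertical for even $t$ and crossed for odd $t$. A product creates a closed component only if both factors are horizontal, and it is horizontal exactly when some factor is. A sum creates a closed component only if both summands are vertical. Adding a horizontal tangle does not change the pairing, and the sum of two crossed tangles is horizontal. The closure of a horizontal tangle without closed components is a knot.

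The following lemma is a standard application of the method of \cite{Li}.

\begin{lemma}\label{l.hyp}
If $S$ and $T$ are compound and $\overline{ST}$ is a knot, then it is a hyperbolic arborescent knot.
\end{lemma}

\begin{proof}
We claim that the double branched cover of a compound tangle is irreducible with incompressible boundary. Multiplying by a power of $X$ does not change the cover. In the other steps of the recursion we glue two covers along an annulus that is essential in both boundary tori. Each piece either has the claimed properties by induction, or is the solid torus covering $X^t$, around which the annulus winds $t\geq2$ times. So no compressing disk of either piece meets the annulus in fewer than two arcs. The usual innermost circle and outermost arc argument proves the claim.

The double branched cover of $\overline{ST}$ is therefore irreducible and contains an incompressible torus. In particular the knot is prime. By the theorem of Bonahon and Siebenmann, see \cite{FG}, a prime arborescent knot is hyperbolic unless it is one of the torus knots $T(2,m)$, $T(3,4)$, $T(3,5)$. The double branched covers of these have finite fundamental group.
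\end{proof}

Write $[k]=\frac{q^{k/2}-q^{-k/2}}{q^{1/2}-q^{-1/2}}$, $[k]!=[1]\cdots[k]$ and $(q)_k=(1-q)\cdots(1-q^k)$. We expand everything in increasing powers of $q$ and write $\ord$ for the lowest exponent. We normalize $J_{K,n}$ so that the unknot has value $(-1)^n[n+1]$. Our variable is $q=v^{-4}$ in the notation of \cite{LV18}.

Fix the color $n$. Let $0\leq a,b,c\leq n$ be integers satisfying the triangle inequalities and put $s=a+b+c$. The building blocks are the theta graphs colored $(2a,n,n)$ and $(2a,2b,2c)$, and the tetrahedron with colors $2a,2b,2c$ at one vertex and $n$ on the other three edges. In the integer normalization of \cite{Co} their values are
\[
\theta_a=\frac{(-1)^{n+a}[n+a+1]!}{[a]!^2\,[n-a]!},\qquad
\theta_{abc}=\frac{(-1)^s[s+1]!}{[s-2a]!\,[s-2b]!\,[s-2c]!},
\]
\[
\Tet=\sum_z\frac{(-1)^z[z+1]!}{[z-s]!\prod_{x=a,b,c}[z-n-x]!\,[n+s-x-z]!},
\]
where $z$ runs over the integers for which all arguments are non-negative. Set
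\[
\tau(a)=(-1)^aq^{a(a+1)/2},\qquad
\omega(a,b,c)=(-1)^nq^{-n/2}\,\frac{[2a+1][2b+1]\Tet^2}{\theta_a\theta_b\theta_c\theta_{abc}}.
\]

A tangle colored $n$ acts by a scalar on each summand $V_{2a}$ of $V_n\otimes V_n$. We choose the crossing $X$ for which this scalar is $(-1)^nq^{-n(n+2)/4}\tau(a)$. Dropping monomials that depend only on $n$, we define $T(a)$ for $0\leq a\leq n$ by
\begin{equation}\label{e.rules}
X^{\pm1}(a)=\tau(a)^{\pm1},\qquad (ST)(a)=S(a)T(a),\qquad
(S+T)(c)=\sum_{a,b}\omega(a,b,c)S(a)T(b).
\end{equation}
The last rule is the usual fusion computation \cite{KL}. The projector onto $V_{2a}$ is $[2a+1]/\theta_a$ times the graph with one internal edge colored $2a$. Joining three such graphs side by side in a cycle gives a prism, whose value is $\Tet^2/\theta_{abc}$. Dividing by $\theta_c$ gives the scalar on $V_{2c}$.

If $\overline T$ is a knot, then taking the trace and correcting the framing gives
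\begin{equation}\label{e.closure}
J_{\overline T,n}=\varepsilon^n q^{d_0(n)}\sum_{a=0}^n[2a+1]\,T(a),
\end{equation}
where $d_0$ is a polynomial of degree at most two. Here $\varepsilon=(-1)^{\sigma}$, with $\sigma$ the number of sums in $T$, because the signs from the crossings cancel those from the writhe.

It is convenient to rescale once more. Put
\[
h(a)=\frac{(q)_{2a+1}(q)_{n-a}}{(q)_a^2\,(q)_{n+a+1}}\in 1+q\Z[[q]],\qquad \widehat T(a)=h(a)\tau(a)^{-1}T(a).
\]

\begin{lemma}\label{l.weights}
Let $a_1\leq a_2\leq a_3$ be the numbers $a,b,c$ in increasing order. Then $\omega(a,b,c)\in\Z((q))$ and
\begin{equation}\label{e.ord}
\ord\omega(a,b,c)=a_3-a-b+(a_3-a_1)(a_3-a_2).
\end{equation}
Moreover $\omega(a,b,a+b)=q^{ab}h(a)h(b)/h(a+b)$, and there are series $\kappa(a,b,c)\in\Z[[q]]$ such that
\begin{equation}\label{e.conv}
\widehat{S+T}(c)=\sum_{a+b=c}\widehat S(a)\widehat T(b)+\sum_{a+b>c}\kappa(a,b,c)\,\widehat S(a)\widehat T(b).
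\end{equation}
\end{lemma}

\begin{proof}
We have $\ord[k]!=-k(k-1)/4$. The seven arguments $k_i$ in the denominator of $\Tet$ add up to $z$, so the $z$-th term has order $-z/2-(z^2-\sum k_i^2)/4$. Passing from $z-1$ to $z$ lowers this by the positive integer $2+\sum_x(n+s-x-z)$. The last term, $z=n+a_1+a_2$, therefore determines the order, and
\begin{align*}
2\ord\Tet&=-n-ns-a_1-a_2+a_1^2+a_2^2+2a_3^2-2a_3(a_1+a_2),\\
\ord\theta_{abc}&=a^2+b^2+c^2-\tfrac12s(s+1),\qquad \ord\theta_a=\tfrac12(a^2-a-n)-na.
\end{align*}
Combining these gives \eqref{e.ord}. All factors have integer coefficients and first coefficient $\pm1$, and the signs show that $\omega$ has first coefficient $1$.

If $c=a+b$ then $\Tet$ has the single term $z=n+c$. Up to a signed power of $q$, the factorials in $\omega$ then combine to $H(a)H(b)/H(c)$, where
\[
H(a)=\frac{[2a+1]!\,[n-a]!}{[a]!^2\,[n+a+1]!}.
\]
With \eqref{e.ord} this gives the formula for $\omega(a,b,a+b)$, and hence the first sum in \eqref{e.conv}.

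In general $\ord\kappa=\ord\omega+\frac12\big(a(a+1)+b(b+1)-c(c+1)\big)$. If $a_3=c$ this equals $e(e-1)/2$ with $e=a+b-c$. If $a_3=a$ it is at least $b(b-1)/2$, and the case $a_3=b$ is symmetric.
\end{proof}

\section{The choice of tail}

A quasi-polynomial is a function on $\Z$ that agrees with a polynomial on each residue class modulo some period. Let $R$ be the ring of integer-valued quasi-polynomials, and let $P\cong\Z^2$ be the subring of functions that depend only on parity. Fix $N\geq1$ and put
\[
\Lambda=R[q]/(q^N),\qquad \Lambda_2=P[q]/(q^N),\qquad G=1+q\Lambda_2.
\]
The set $G$ is a group under multiplication. For a sequence of Laurent series $x_n$ and $x\in\Lambda$, we write $x_n\to x$ if for all large $n$ we have $x_n\in\Z[[q]]$ and $x_n\equiv x(n)\bmod q^N$. For example $h(0)\to1-q$.

\begin{defn}\label{d.good}
Let $\beta\geq2$ be even and let $\gamma\in\Z$. A tangle $T$ is \emph{controlled} with parameters $(\beta,\gamma)$ if the following hold.
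\begin{enumerate}
\item $\ord T(a)\geq(N+1)a$ for all $0\leq a\leq n$.
\item There is a constant $C$ such that $\ord T(a)\geq\beta a-C$ for all $0\leq a\leq n$.
\item $q^{\gamma-\beta n}T(n)\to x_T$ and $T(0)\to y_T$ for some $x_T\in\Lambda$ and $y_T\in G$.
\end{enumerate}
We call $x_T$ the \emph{value} of $T$. A \emph{good} tangle is a controlled compound tangle without closed components.
\end{defn}

Raising $\gamma$ by one multiplies the value by $q$. The twist region $D=X^{N+1}$ is controlled for any parameters, with $x_D=0$ and $y_D=1$. Our aim is to show that every element of $\Lambda$ is a value. We start with multiplication and addition.

\begin{lemma}\label{l.ops}
Let $S$ and $T$ be controlled.
\begin{enumerate}
\item[(a)] The product $ST$ is controlled. Its parameters are the sums of those of $S$ and $T$, and $x_{ST}=x_Sx_T$, $y_{ST}=y_Sy_T$.
\item[(b)] If $S$ and $T$ have the same parameters, then $S+T$ is controlled with these parameters, and
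\[
x_{S+T}=(1-q)(x_Sy_T+y_Sx_T),\qquad y_{S+T}=(1-q)y_Sy_T.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{e.rules}. For (b), equation \eqref{e.ord} gives $\ord\omega(a,b,c)\geq c-a-b$. Since $a+b\geq c$, conditions (1) and (2) follow for $S+T$.

When $c=0$ we have $a=b$, and the terms with $a\geq1$ have order at least $2N$. The remaining term is $h(0)S(0)T(0)$, which gives $y_{S+T}$.

Now let $c=n$ be large. The terms $(a,b)=(n,0)$ and $(0,n)$ have weight $h(0)$ and give the stated value. We check that all other terms have order at least $\beta n-\gamma+N$. If $a=n$ and $b\geq1$ then $\ord\omega=-b$, so the order is at least $\beta n-\gamma+Nb$. The case $b=n$ is symmetric. If $a,b<n$, put $e=a+b-n\geq0$. Then $(n-a)(n-b)\geq n-e-1$, so $\ord\omega\geq n-1-2e$. The term has order at least
\[
n-1-2e+\beta(n+e)-2C\geq\beta n+n-1-2C,
\]
which is enough for large $n$.
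\end{proof}

In particular, if $T$ is good and horizontal then $T+D$ is good and not horizontal. It has the same parameters as $T$ and value $(1-q)x_T$. We use this to avoid closed components in products.

The basic good tangles come from the convolution in \eqref{e.conv}. Let $p=2r+2$ with $r\geq0$, let $g>N$ be even, and put $\beta=(p-1)g$. Define the horizontal tangle
\[
B=\big(X^{2pg+1}+X^{2p(p-1)g+1}\big)X^{-2\beta}.
\]
The model is the case $p=2$, $g=1$, where the closure of $BX^{-1}$ is the Manx knot $P(5,-3,5)$ of \cite{LV18}. We say that an integer $t>N$ has \emph{index} $k\geq0$ if
\[
kt+N\leq\beta\leq(k+1)t-N,
\]
and in that case we put $\gamma_t=k\beta-tk(k+1)/2$.

\begin{lemma}\label{l.basic}
Let $t$ have index $k$.
\begin{enumerate}
\item[(a)] The tangle $(B+\dots+B+X^{t+1})X^{-1}$, with $m\geq1$ copies of $B$, is good with parameters $(\beta,\,mgr^2+\gamma_t)$. Modulo $q$, its value at large $n$ is the coefficient of $z^n$ in
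\[
\frac{(-1)^{tk}z^{k+mr}}{(1-z^p)^m}.
\]
If $p=2$ and $m=1$, the value lies in $\Lambda_2$.
\item[(b)] If $p=2$, the tangle $(B+X^{\beta+1}+X^{t+1})X^{-1}$ is good with parameters $(\beta,\gamma_t)$, and its value lies in $(-1)^{tk}G$. It is horizontal if $t$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
These tangles are compound. At most one summand is vertical, so they have no closed components. The last claim of (b) holds because two crossed summands add up to a horizontal tangle.

Say that $S$ has \emph{shift} $\gamma$ and \emph{profile} $\phi$ if $\widehat S(0)\equiv h(0)^j\bmod q^N$ for some fixed $j\geq1$, and for all $0\leq a\leq n$,
\[
\ord\widehat S(a)\geq(N+1)a,\qquad \widehat S(a)=q^{\beta a-\gamma}\big(\phi(a)+O(q^N)\big),\quad\phi(a)\in\Z[[q]].
\]
If two tangles have these properties then so does their sum, by \eqref{e.conv}. The shifts add and the profiles are convolved, since the terms with $a+b>c$ carry an extra factor $q^\beta$ and $\beta>N$. We now find the profiles of the summands, written as generating functions $\sum\phi(a)z^a$.

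We have $\widehat{X^{t+1}}(a)=(-1)^{ta}h(a)q^{ta(a+1)/2}$. The function $ta(a+1)/2-\beta a$ increases by $ta-\beta$ from $a-1$ to $a$. If $t$ has index $k$, its minimum is $-\gamma_t$ at $a=k$, and all other values are larger by at least $N$. So $X^{t+1}$ has shift $\gamma_t$ and profile $(-1)^{tk}h(k)z^k$. In the same way $X^{\beta+1}$ has shift $0$ and profile $h(0)+h(1)z$.

By \eqref{e.conv}, the $(a,b)$ term of $\widehat B(c)$ is $\kappa(a,b,c)h(a)h(b)q^E$, where $\kappa=1$ if $a+b=c$, and
\[
E=pg\,a(a+1)+p(p-1)g\,b(b+1)-\beta c(c+1).
\]
Put $u=a+b\geq c$ and $w=pb-u\geq-u$. Completing the square gives
\[
E=\beta\big(u(u+1)-c(c+1)\big)+\beta u+g\,w(w+2r).
\]
Since $w(w+2r)\geq-2ru$ and $\beta-2gr=g$, we get $E\geq gu$. This gives $\ord\widehat B(c)\geq(N+1)c$ and $\widehat B(0)\equiv h(0)^2\bmod q^N$. We also get
\[
E\geq\beta u-gr^2+g(w+r)^2.
\]
The right side exceeds $\beta c-gr^2$ by more than $N$ unless $u=c$ and $w=-r$. In that case $c=pb+r$ and $E=\beta c-gr^2$. So $B$ has shift $gr^2$ and profile
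\[
\sum_{b}h\big((p-1)b+r\big)\,h(b)\,z^{pb+r}.
\]

Let $S$ be one of the sums in the statement, with shift $\gamma$ and profile $\phi$, and put $T=SX^{-1}$. Then $T(a)=\widehat S(a)/h(a)$. Conditions (1) and (2) of Definition \ref{d.good} follow, and $T(0)$ tends to a power of $1-q$.

It remains to study $q^{\gamma-\beta n}T(n)\equiv\phi(n)/h(n)\bmod q^N$. Here $h(n)=(q)_n^{-2}\to(q)_N^{-2}$. Every factor $h(a)$ occurring in $\phi(n)$ has $a\leq(1-1/p)n+O(1)$. For large $n$ it is therefore congruent modulo $q^N$ to $\eta(a)=(q)_{2a+1}/(q)_a^2$, which does not involve $n$. Modulo $q^N$, the series $\eta(a)$ is the same for all $a\geq N$. After replacing $h$ by $\eta$, the profile of $B$ becomes $f(q,z)/(1-z^p)$ modulo $q^N$, for an integer polynomial $f$ with $f\equiv z^r\bmod q$. The profiles of the twist regions become polynomials.

Thus for large $n$, the class of $\phi(n)$ modulo $q^N$ is the coefficient of $z^n$ in a fixed integer polynomial divided by $(1-z^p)^m$, where $m=1$ in (b). This shows that the value exists in $\Lambda$, and that it lies in $\Lambda_2$ when $p=2$ and $m=1$. Setting $q=0$ gives the series stated in (a). In (b) it gives $(-1)^{tk}z^k(1+z)/(1-z^2)$, whose coefficients are eventually $(-1)^{tk}$.
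\end{proof}

Lemma \ref{l.ops}(b) needs tangles with equal parameters. The tangles of Lemma \ref{l.basic}(b) let us change the parameters, and the sign of the value, at the cost of a factor in $G$.

\begin{lemma}\label{l.add}
Let $S$ and $T$ be good tangles and let $\epsilon=\pm1$.
\begin{enumerate}
\item[(a)] If $\gamma$ is large enough, and the even number $\beta$ is large enough in terms of $\gamma$, then there is a horizontal good tangle with parameters $(\beta,\gamma)$ and value in $\epsilon Gx_T$.
\item[(b)] For each $j\geq0$ there is a horizontal good tangle with value $ux_S+\epsilon q^ju'x_T$ for some $u,u'\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=2$ in Lemma \ref{l.basic}(b). If $\gamma\geq N$ and $\beta\geq2\gamma+N$ is even, then $t=\beta-\gamma$ has index $1$. This gives a good tangle $U(\beta,\gamma)$ with parameters $(\beta,\gamma)$ and value in $(-1)^\gamma G$. The tangle $U_0=U(6N,2N)$ is horizontal. For $\beta=10N+2$ the number $t=4N+1$ has index $2$. This gives a good tangle $V$ whose second parameter $8N+1$ is odd and whose value lies in $G$.

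For (a), multiply $U_0$ by $T$, by one tangle $U(\beta',\gamma')$, and possibly by $V$. Before doing so, add $D$ to any of the last three factors that is horizontal. The product is horizontal and good. With or without $V$, we can choose $\beta'$ and $\gamma'$ to reach the required parameters. The two choices of $\gamma'$ have opposite parity, so one of them gives the sign $\epsilon$.

For (b), apply (a) to $S$ with parameters $(\beta,\gamma)$ and sign $+1$, and to $T$ with parameters $(\beta,\gamma-j)$ and sign $\epsilon$. Regard the second tangle as having parameters $(\beta,\gamma)$, which multiplies its value by $q^j$. Now add the two tangles using Lemma \ref{l.ops}(b).
\end{proof}

\begin{lemma}\label{l.unit}
For every $\Phi\in\Lambda$ there is a horizontal good tangle with value in $G\Phi$.
\end{lemma}

\begin{proof}
We first show that every $f\in R$ is congruent modulo $q$ to the value of a good tangle. By Lemma \ref{l.add}(b) with $j=0$, the functions with this property form an additive group. Choose an even period $p=2r+2$ of $f$ and an integer $m>\deg f$. Then
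\[
(1-z^p)^m\sum_{n\geq mr}f(n)z^n
\]
is an integer polynomial divisible by $z^{mr}$. So it suffices to treat the coefficients of $z^{k+mr}/(1-z^p)^m$ for $k\geq0$. These are provided by Lemma \ref{l.basic}(a) with
\begin{equation}\label{e.choice}
g=2(2k+1)(N+1),\qquad t=4(N+1)(p-1).
\end{equation}
Indeed $t$ is even, and it has index $k$ because $\beta=kt+t/2$.

Now suppose that $S$ is good and $x_S\equiv u_0\Phi\bmod q^j$ with $u_0\in G$ and $j<N$. For $j=0$ any good tangle will do. Write $x_S\equiv u_0\Phi-fq^j\bmod q^{j+1}$ with $f\in R$, and choose a good tangle $T$ with $x_T\equiv f\bmod q$. Lemma \ref{l.add}(b) gives a horizontal good tangle with value
\[
ux_S+q^ju'x_T\equiv uu_0\Phi\mod q^{j+1}.
\]
After $N$ steps we are done.
\end{proof}

We still have to remove the factor in $G$. The difficulty is that a tangle built to correct one such factor introduces a new one. We get around this by making the correction grow exponentially with the size of the tangle, while the new error grows only linearly.

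\begin{lemma}\label{l.G}
Every element of $G$ is the value of a good tangle that is not horizontal.
\end{lemma}

\begin{proof}
Let $\mathcal V\subset G$ be the set of elements that are such values. It is closed under products by Lemma \ref{l.ops}(a), and it contains the value of $U_0+D$. We show by induction on $j\leq N$ that every element of $G$ is congruent modulo $q^j$ to an element of $\mathcal V$. This is clear for $j=1$. Assume it for some $j<N$, and let
\[
M=\{w\in P:\ 1+wq^j\text{ is congruent modulo }q^{j+1}\text{ to an element of }\mathcal V\}.
\]
This set is closed under addition, and it suffices to prove that $M=P$.

Let $e\in P$ be plus or minus the indicator function of a parity class. Apply Lemma \ref{l.basic}(a) with $p=2$, $m=1$ and the choice \eqref{e.choice}, and then Lemma \ref{l.add}(a). We obtain horizontal good tangles $S_0,T_0$ with equal parameters such that
\[
x_{S_0}\in G,\qquad x_{T_0}\in\Lambda_2,\qquad x_{T_0}\equiv eq^j\bmod q^{j+1}.
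\]
The tangles $S_1=U_0+D$ and $T_1=U_0+U_0+D$ are good and not horizontal. They have equal parameters, and their values lie in $G$ and $2G$ respectively. For $k\geq0$ the tangle
\[
S_0S_1^k+T_0T_1^k+D
\]
is therefore good and not horizontal. By Lemma \ref{l.ops} its value lies in $G$ and is congruent to $W_0W_1^k(1+2^keq^j)$ modulo $q^{j+1}$, where
\[
W_0=(1-q)^2x_{S_0}y_{T_0},\qquad W_1=x_{S_1}y_{T_1}
\]
are elements of $G$ that do not depend on $k$. By induction there are $Y_i\in\mathcal V$ and $w_i\in P$ with $W_iY_i\equiv1+w_iq^j\bmod q^{j+1}$ for $i=0,1$. Multiplying by $Y_0Y_1^k$ shows that
\begin{equation}\label{e.M}
2^ke+w_0+kw_1\in M\qquad\text{for all }k\geq0.
\end{equation}

Letting $k$ grow for each of the four choices of $e$, we see that $M\subset\Z^2$ lies in no closed half-plane bounded by a line through the origin. For any $w\in M$ it follows that $-lw\in M$ for some $l\geq1$, and hence that $-w\in M$. So $M$ is a group. The second difference of the elements \eqref{e.M} for $k=0,1,2$ is $e$. Hence $e\in M$, and $M=P$.
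\end{proof}

We can now close up the tangle. Let $\Phi\in\Lambda$. By Lemma \ref{l.unit} there is a horizontal good tangle $T$ with value $u(1-q)\Phi$ for some $u\in G$. By Lemma \ref{l.G} there is a good tangle $Y$, not horizontal, with value $u^{-1}$. Then $TY$ is horizontal and good, with value $(1-q)\Phi$ and some parameters $(\beta,\gamma)$. For $\ell\geq1$ let $K$ be the closure of $TYX^{-\ell}$. It is a knot, and it is hyperbolic by Lemma \ref{l.hyp}.

For large $n$ the term $a=n$ of the sum in \eqref{e.closure} is
\[
[2n+1]\,(TY)(n)\,\tau(n)^{-\ell}=(-1)^{\ell n}q^{d_1(n)}\big(\Phi(n)+O(q^N)\big),
\]
where $d_1(n)=(\beta-1)n-\gamma-\ell n(n+1)/2$. By condition (2) of Definition \ref{d.good}, the order of a term with $a<n$ exceeds $d_1(n)$ by at least
\[
(n-a)\Big(\frac{\ell(n+a+1)}2+1-\beta\Big)+\gamma-C.
\]
This tends to infinity with $n$, uniformly in $a$, so these terms do not affect the first $N$ coefficients. The sign $\varepsilon$ in \eqref{e.closure} does not depend on $\ell$, and we choose $\ell$ so that $(-1)^\ell=\varepsilon$. We have proved the following.

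\begin{theorem}\label{t.main}
Let $c_0,\dots,c_{N-1}$ be integer-valued quasi-polynomials. There are a hyperbolic arborescent knot $K$ and a polynomial $d$ of degree at most two such that, for all sufficiently large $n$,
\[
J_{K,n}(q)=q^{d(n)}\big(c_0(n)+c_1(n)q+\dots+c_{N-1}(n)q^{N-1}+O(q^N)\big).
\]
\end{theorem}

Normalizing the unknot to $1$ multiplies the series in parentheses by $(-1)^n(1-q)$, so the theorem holds in that normalization too. It gives hyperbolic Manx knots of every polynomial growth rate. It also gives hyperbolic knots whose first $N-1$ coefficients stabilize to any prescribed integers, the first of them nonzero, while the next coefficient is unbounded. Thus a tail can fail at any depth. For the first coefficient the theorem has a converse.

\begin{corollary}\label{c.first}
Let $(c_n)$ be a sequence of nonzero integers of at most polynomial growth. There is a knot $K$ such that $c_n$ is the first coefficient of $J_{K,n}$ for all large $n$ if and only if $c_n$ agrees with a quasi-polynomial for all large $n$.
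\end{corollary}

\begin{proof}
One direction is the case $N=1$ of Theorem \ref{t.main}. For the other, the colored Jones polynomials are $q$-holonomic \cite{GL05}, and the first coefficient of a $q$-holonomic sequence eventually satisfies a linear recurrence with constant coefficients \cite{Ga}. So $\sum c_nz^n$ is a rational function with integer Taylor coefficients. By Fatou's lemma the reciprocals of its poles form a Galois invariant set of algebraic integers. Polynomial growth puts them in the closed unit disk, so they are roots of unity by Kronecker's theorem.
\end{proof}

It is natural to ask for a simple criterion that tells from a diagram whether a knot is Manx. The construction shows that no polynomial time criterion exists unless $\mathrm{P}=\mathrm{NP}$. We encode truth assignments by congruences, as in \cite{SM,BP}.

\begin{theorem}\label{t.hard}
Given a diagram of a knot $K$, it is NP-hard to decide whether the first coefficient of $J_{K,n}$ is unbounded in $n$. This remains true for hyperbolic arborescent knots.
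\end{theorem}

\begin{proof}
Take an instance of 3-SAT, and let $p_i$ be the $i$-th odd prime. To the $i$-th variable and its negation assign the indicator functions of $n\equiv0$ and $n\equiv2\bmod 2p_i$. For each clause add the functions of its three literals, and let $F(n)\geq0$ be the product of these sums over all clauses. If the formula is unsatisfiable then $F=0$. If it is satisfiable then, by the Chinese remainder theorem, $F>0$ on an arithmetic progression of even numbers. Let $L(n)$ be the coefficient of $z^n$ in $(1-z^2)^{-2}$. The positive function $1+LF$ is unbounded exactly when the formula is satisfiable.

Now take $N=1$, so that $G$ is trivial. Lemma \ref{l.basic}(a) with the choice \eqref{e.choice} realizes the indicator of any class modulo $p=2p_i$, using $m=1$ and $k<p$. This tangle has $O(p^3)$ crossings and parameters of size $O(p^3)$. The functions $1$ and $L$ are values of fixed tangles. A product adds the parameters and the numbers of crossings, with at most two more crossings for a summand $D$. An addition as in Lemma \ref{l.add}(b) can be carried out with new parameters and extra crossings bounded linearly in the old parameters. The expression $1+LF$ has additions nested only to depth three. So we obtain in polynomial time a horizontal good tangle $T$ with value $1+LF$. Closing up as above with $Y=U_0+D$ gives a hyperbolic arborescent knot whose first coefficient is $1+L(n)F(n)$ for all large $n$.
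\end{proof}

Theorem \ref{t.main} concerns finitely many coefficients at a time. The same statement cannot hold for whole power series, because there are only countably many knots. We have not proved $c$-stability, and Corollary \ref{c.first} says nothing about sequences of exponential growth. What the theorem shows is that the prediction of \cite{GV} for the first coefficients is best possible. No restriction on their degrees, periods or signs, and no relation among finitely many of them, holds for all hyperbolic knots.

\end{document}
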